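\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{notat}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pslr}{\mathrm{PSL}(2,\R)}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Commensurable continued fractions and ideal polygons]{Commensurable continued fractions and ideal polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnoux and Schmidt proved that the Veech map and the doubled Rosen map are factors of first return maps for one geodesic flow, and that the two algorithms share infinitely many approximants at almost every point. We give a short, elementary proof. Both cross-sections are obtained from rectangles of geodesics, and a single argument in the tiling by regular ideal polygons shows that no return is missed. Neither entropy nor ergodicity is used.
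\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

{\em Why should the Rosen and Veech algorithms keep producing the same approximants?} The continued fractions of Rosen \cite{R} belong to the Hecke group of index $q$. For even $q$, those which Arnoux and Hubert \cite{AH} attached to the regular $q$-gon belong to a conjugate of a subgroup of index two. Arnoux and Schmidt \cite{AS} answered the question by realizing both algorithms on overlapping cross-sections of one geodesic flow. The hard part is to show that each algorithm records {\em every} return to its cross-section. We show that this can be read off from the polygons that a geodesic crosses.

We begin with the maps, normalized as in \cite{AS}.

\begin{notat}
Fix an even integer $q=2n\ge 4$. Put $\theta=\pi/q$, $t=\cot\theta$, $\mu=2t$ and $I=(-t,t)$, and let $J$ be the complementary open arc of $\R\cup\{\infty\}$. In $\pslr$, acting by M\"obius transformations, let
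\[
P=\begin{pmatrix}1&\mu\\0&1\end{pmatrix},\qquad
U=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},\qquad R=U^2 .
\]
Thus $Px=x+\mu$ and $U(\cot\varphi)=\cot(\varphi+\theta)$. Set $G=\langle P,U\rangle$ and $\Gamma=\langle P,R\rangle$. The maps below are defined off a countable set. The element of $G$ by which a map acts at $x$ is its {\em branch} at $x$.
\end{notat}

\begin{defin}[Rosen map]
For $x\in I$, let $k(x)=P^mU^{-\sign x}x$, with $m\in\Z$ chosen so that $k(x)\in I$. Put $r=k^2$.
\end{defin}

\begin{defin}[Veech map]
For $x\in I$, let $a(x)=P^mR^jx$, with $j$ chosen so that $R^jx\in J$ and then $m$ so that $a(x)\in I$. Let $N_+=PR^{-1}$ and $N_-=P^{-1}R$. If the branch of $a$ at $x$ is $N_+$ or $N_-$, then $v(x)$ is obtained by applying $a$ for as long as this same branch is used. Otherwise $v(x)=a(x)$.
\end{defin}

If $M$ is the branch of $f^j$ at $x$, the $j$th {\em $f$-approximant} of $x$ is $M^{-1}\infty$. We will prove equalities between the matrices themselves, so any other base point could replace $\infty$.

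\begin{thm}[Arnoux--Schmidt]\label{t:main}
The group $\Gamma$ is a Fuchsian triangle group of signature $(n,\infty,\infty)$, and the following hold.
\begin{enumerate}
\item The geodesic flow on the unit tangent bundle of $\Gamma\backslash\HH$ has cross-sections $\Sigma_r$ and $\Sigma_v$ whose first return maps admit $r$ and $v$, respectively, as factors.
\item The measure of $\Sigma_r\cap\Sigma_v$ is positive and finite.
\item For almost every $x\in I$ there are infinitely many pairs of positive integers $(l,j)$ such that $r^l$ and $v^j$ have the same branch at $x$. For these, $r^l(x)=v^j(x)$ and the corresponding approximants coincide.
\end{enumerate}
\end{thm}

\begin{rem}
This is Theorem~1 of \cite{AS}, where $q>4$ is assumed. We refer throughout to the arXiv version of that paper. The signature is printed in its theorem as $(q,\infty,\infty)$, but in its opening paragraph as $(n,\infty,\infty)$. The latter is correct, since $R$ has order $n$ in $\pslr$.
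\end{rem}

\subsection{Earlier work}
The proof in \cite{AS} treats the two maps separately. For the Rosen map, a planar domain is found by following the orbit of an endpoint, as in \cite{BKS}, and is then conjugated. The first return property comes from an entropy criterion, together with Nakada's entropy formula \cite{N}. The passage from that formula to the symmetrized Rosen map was recently written out by Schmidt \cite{Sch}. For the Veech map, the first return property comes from a case analysis of words in a free product. Mayer and Str\"omberg \cite{MS} built a different cross-section for the Hecke groups, whose return map is given by varying powers of the planar Rosen map; see also \cite{MM}.

Several ideas below are borrowed. Our cross-sections are those of \cite{AS}, from which we also take the doubling of $k$ and the use of Arnoux's transversal \cite{Ar,AS2}. Following a geodesic through a tiling by ideal polygons is the method of Series \cite{Se}. Short and Walker \cite{SW} applied the tiling by $q$-gons to Rosen fractions, and Smillie and Ulcigrai \cite{SU} used ideal octagons for an algorithm close to that of \cite{AH}. The viewpoint of reduced geodesics is classical; see Katok and Ugarcovici \cite{KU}.

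\subsection{Comparing algorithms}
What we add is the following observation. If $k$ is iterated until its first translation, the resulting map has the same form as $a$: rotate $x$ out of $I$, then translate it back. (Maps of this form, for other generators, are studied in \cite{Sch}.) Each of the two maps permutes a rectangle of geodesics $I\times\{|w|>c\}$, and only the constant $c$ differs. One argument, Proposition~\ref{p:rect}, then serves for both.

We rely on three standard facts: reflections in the sides of an ideal polygon generate a locally finite tiling of $\HH$; the unit tangent bundle of $\HH$ is $\pslr$, with Liouville measure as Haar measure; and the Poincar\'e recurrence theorem.

\subsection{Outline}
Section~\ref{s:rect} treats the two rectangles. Sections~\ref{s:rosen} and \ref{s:veech} pass from them to domains for $r$ and $v$. Section~\ref{s:first} turns these domains into cross-sections, and Section~\ref{s:comp} completes the proof.

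\section{One reduction for both algorithms}\label{s:rect}

\subsection{The tiling}
Let $\Pi$ be the ideal $q$-gon with vertices $\cot j\theta$, $0\le j<q$. It has center $i$, and its two sides at $\infty$ are the lines $\operatorname{Re}z=\pm t$. The {\em tiles} are the polygons obtained from $\Pi$ by repeated reflection in sides.

\begin{lem}\label{l:tiles}
Both $G$ and $\Gamma$ permute the tiles transitively, and the stabilizers of $\Pi$ are $\langle U\rangle$ and $\langle R\rangle$, respectively. The group $\Gamma$ has index two in $G$, does not contain $U$, and is Fuchsian of signature $(n,\infty,\infty)$.
\end{lem}

\begin{proof}
The orientation-preserving symmetries of $\Pi$ are the powers of $U$. Since $\Pi$ is symmetric about the imaginary axis, its reflections in its vertical sides are $P^{\pm1}\Pi$. Every tile generates the same tiling, so $G$ preserves the tiling. The neighbors of $\Pi$ are the tiles $R^jP^{\pm1}\Pi$, so $\Gamma$ is transitive. Hence $G=\Gamma\cup\Gamma U$.

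The tiles are attached to one another as in a tree, and $q$ is even. So the vertices can be colored in two colors that alternate around each tile, uniquely up to exchanging the colors. Now $P$ fixes $\infty$ and thus keeps the colors, while $U$ exchanges them. Therefore $U\notin\Gamma$, which gives the index and the stabilizers.

It follows that the sector of $\Pi$ with vertices $-t,i,t,\infty$ is a fundamental domain for $\Gamma$. Its sides are paired by $R$ and $P$, and its angle at $i$ is $2\pi/n$. This gives the signature.
\end{proof}

\subsection{Reduction domains}
{\em From now on we delete from $\R\cup\{\infty\}$ the $G$-orbit of $\cot(\theta/2)$ and the fixed points of all nontrivial elements of $G$.} This countable invariant set contains all vertices of tiles and the endpoints of the intervals in the partitions below, and $G$ acts freely on what remains. A {\em geodesic} is a pair $p=(x,w)$ of distinct remaining points, oriented from $w$ to $x$. The symmetry $x\mapsto-x$ conjugates $P$ and $U$ to their inverses, and we use it freely.

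For a map $f:I\to I$ with branch $M$ at $x$, put $\hat f(x,w)=(Mx,Mw)$.

\begin{defin}
Suppose that the branches of $f$ lie in $H\in\{G,\Gamma\}$. A set $\Omega$ of geodesics with $x\in I$ is a {\em reduction domain} for $(f,H)$ if $\hat f$ permutes $\Omega$, and every $H$-orbit of geodesics meets $\Omega$ in exactly one two-sided $\hat f$-orbit.
\end{defin}

\subsection{Rotating, then translating}
The intervals
\[
I_j=\bigl(\cot(j+1)\theta,\ \cot j\theta\bigr),\qquad 1\le j\le n-1,
\]
partition $(0,t)$. The rotation $U^{-1}$ sends $I_j$ onto $I_{j-1}$ for $j\ge2$, and $I_1$ onto $(t,\infty)$. So on $\pm I_j$ the map $k^j$ is the rotation $U^{\mp j}$, which takes $x$ out of $I$, followed by the translation back into $I$. We treat two cases at once, with this notation:
\[
\begin{array}{l|cccl}
 & H & V & c & \quad b\\ \hline
\text{Rosen case} & G & U & \cot(\theta/2) & \quad k^j \text{ on } \pm I_j\\
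\text{Veech case} & \Gamma & R & \cot\theta & \quad a
\end{array}
\]
In both cases $c\ge t$, and the arc $W=\{|w|>c\}$ is a fundamental domain for the action on the circle of $\langle V\rangle$, the stabilizer of $\Pi$ in $H$. Put
\[
B=I\times W .
\]

\begin{lem}\label{l:bij}
Let $E_+=(t,\infty)\times(-c,\mu-c)$ and $E=E_+\cup(-E_+)$. In both cases, the rotation step of $\hat b$ maps $B$ bijectively onto $E$, and the translation step maps $E$ bijectively onto $B$.
\end{lem}

\begin{proof}
In the Veech case, $B=I\times J$ and $E=J\times I$. The arcs $R^jJ$ with $1\le j\le n-1$ partition $I$, and $R^j$ sends $R^{-j}J\times J$ onto $J\times R^jJ$.

In the Rosen case, $U^{-j}$ sends $I_j\times W$ onto $(t,\infty)\times U^{-j}W$, where
\[
U^{-j}W=\bigl(-\cot(j-\tfrac12)\theta,\ -\cot(j+\tfrac12)\theta\bigr).
\]
For $1\le j\le n-1$ these arcs partition $(-\cot\frac\theta2,-\tan\frac\theta2)$. This interval is $(-c,\mu-c)$, because
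\begin{equation}\label{e:half}
\cot\tfrac\theta2-\tan\tfrac\theta2=2\cot\theta=\mu .
\end{equation}
So the half $x>0$ of $B$ goes bijectively onto $E_+$, and the other half onto $-E_+$.

In both cases, for $m\ge1$ the translation $P^{-m}$ sends $P^mI\times(-c,\mu-c)$ onto $I\times(-c-m\mu,\,-c-(m-1)\mu)$. The former sets partition $E_+$, and the latter partition $I\times(-\infty,-c)$. Symmetry gives the rest.
\end{proof}

\subsection{Marked tiles}
The next proposition is the main step.

\begin{prop}\label{p:rect}
In both cases, $B$ is a reduction domain for $(b,H)$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:bij}, $\hat b$ permutes $B$. Fix a geodesic $p=(x,w)$. For each tile $\Pi'$ there is exactly one $h\in H$ with $h\Pi'=\Pi$ and $hw\in W$. Call $\Pi'$ {\em marked} for $p$ if moreover $hx\in I$. Then $\Pi'\mapsto hp$ is a bijection from the marked tiles onto $Hp\cap B$, and the construction is $H$-equivariant.

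Every geodesic in $B$ crosses a vertical side of $\Pi$. Hence $p$ crosses all of its marked tiles. They are therefore ordered along $p$, with finitely many tiles between any two. It suffices to prove the following two claims.

\smallskip
{\em Some tile is marked.} After applying an element of $H$, we may assume that $p$ crosses $\Pi$ and that $w\in W$. If $x\in I$, we are done. If not, then $x$ and $w$ lie on opposite sides of $I$, because $\Pi$ lies in the strip $|\operatorname{Re}z|\le t$. The translation that brings $x$ into $I$ then increases $|w|$, so it sends $p$ into $B$.

\smallskip
{\em The map $\hat b$ passes from each marked tile to the next.} Let $p\in B$, so that $p$ corresponds to $\Pi$. The rotation step preserves $\Pi$ and sends $p$ to some $p'=(x',w')\in E$. By symmetry, assume that $p'\in E_+$, and write $x'\in P^mI$ with $m\ge1$. Since $w'<\mu-c\le t$, the geodesic $p'$ crosses the lines $\operatorname{Re}z=t,3t,\dots,(2m-1)t$ in turn. Tiles are convex, so the tiles it enters after $\Pi$ are
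\[
P\Pi,\ P^2\Pi,\ \dots,\ P^m\Pi .
\]
For $1\le l\le m$ we have $P^{-l}w'<-c$, so the element $h$ attached to $P^l\Pi$ is $P^{-l}$. But $P^{-l}x'\in I$ only for $l=m$. Thus the next marked tile is $P^m\Pi$, and it corresponds to $P^{-m}p'=\hat b(p)$.
\end{proof}

\section{The Rosen algorithm}\label{s:rosen}

In this section $B$ is the rectangle of the Rosen case. We restore the steps of $k$ that $b$ groups together:
\[
\Omega_r=\{\,\hat k^{\,l}(p)\ :\ p=(x,w)\in B,\ |x|\in I_j,\ 0\le l<j\le n-1\,\}.
\]

\begin{prop}\label{p:rosen}
The set $\Omega_r$ is a reduction domain for $(r,\Gamma)$, and $|x-w|$ is bounded away from zero on it.
\end{prop}

\begin{proof}
In the definition of $\Omega_r$ we have $\hat k^{\,l}(p)=U^{-l\sign x}p$. The $q$ rotated copies of $W$ are disjoint, so the second coordinate of this point determines the rotation, and hence $l$ and $p$. Thus $\Omega_r$ is a tower over $B$. The map $\hat k$ moves each point up one level, and by Lemma~\ref{l:bij} it sends the top of the tower bijectively onto $B$. So $\hat k$ permutes $\Omega_r$, and each of its orbits meets $B$ in one $\hat b$-orbit. By Proposition~\ref{p:rect}, $\Omega_r$ is a reduction domain for $(k,G)$.

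Every branch $P^mU^{\pm1}$ of $k$ lies outside the index two subgroup $\Gamma$. Since $G$ acts freely, the points of a $\hat k$-orbit lie alternately in the two $\Gamma$-orbits that make up their $G$-orbit. Hence each $\Gamma$-orbit meets $\Omega_r$ in exactly one orbit of $\hat k^2=\hat r$.

Finally, since $c>t$, the closure of $B$ in $(\R\cup\{\infty\})^2$ misses the diagonal. So do its finitely many rotations, and these cover $\Omega_r$.
\end{proof}

\section{The Veech algorithm}\label{s:veech}

Now $B=I\times J$. In an $\hat a$-orbit, a {\em run} is a maximal block of consecutive points at which the branch is always $N_+$, or always $N_-$. Let $\Omega_v$ be the set obtained from $B$ by deleting each point of a run that has a predecessor in that run.

\begin{prop}\label{p:veech}
The set $\Omega_v$ is a reduction domain for $(v,\Gamma)$, and $|x-w|$ is bounded away from zero on it.
\end{prop}

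\begin{proof}
Suppose that $p$ lies in a run of $N_+$. The points $N_+^lp$ of this run correspond to distinct marked tiles $N_+^{-l}\Pi$ of $p$. All of these have the vertex $t$, since $N_+t=t$. But $p$ crosses only finitely many tiles with a given vertex: move that vertex to $\infty$, where the tiles are the $P^m\Pi$. So this run is finite, and by symmetry all runs are.

Each $\hat a$-orbit therefore meets $\Omega_v$ in a two-sided infinite sequence. By the definition of $v$, the map $\hat v$ sends each term of this sequence to the next. Proposition~\ref{p:rect} now gives the first assertion.

The branch of $\hat a$ is $N_+$ exactly on $D=N_+^{-1}I\times J$. So the points deleted on account of $N_+$ form the set $D\cap N_+D=N_+^{-1}I\times N_+J$. Since $R(-t)=t$, we have
\[
N_+^{-1}I=R(P^{-1}I)=(\alpha,t),\qquad N_+J=P(R^{-1}J)=(t,\gamma),
\]
for some $\alpha<t<\gamma\le3t$. Thus
\begin{equation}\label{e:omegav}
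\Omega_v=(I\times J)\setminus\pm\bigl((\alpha,t)\times(t,\gamma)\bigr).
\end{equation}
We have removed neighborhoods of $\pm(t,t)$, the only points at which the closure of $I\times J$ meets the diagonal.
\end{proof}

\section{First returns}\label{s:first}

Identify the unit tangent bundle of $\Gamma\backslash\HH$ with $\Gamma\backslash\pslr$. The geodesic flow is right multiplication by $g_s=\operatorname{diag}(e^{s/2},e^{-s/2})$. A {\em cross-section} is a Borel set that almost every orbit meets transversally, at a discrete set of times unbounded in both directions. It carries the measure induced by Liouville measure.

Following \cite{Ar,AS}, for a geodesic $p=(x,w)$ put
\[
A(p)=\begin{pmatrix}x&xy-1\\1&y\end{pmatrix},\qquad\text{where } y=\frac1{x-w}.
\]
Since $A(p)\,0=w$ and $A(p)\,\infty=x$, the unit vectors along $p$ are the $A(p)g_s$. In the coordinates $(x,y,s)$, Haar measure is a constant multiple of $dx\,dy\,ds$. So the induced measure on the transversal $s=0$ is the M\"obius invariant measure
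\[
dx\,dy=\frac{dx\,dw}{(x-w)^2}.
\]
For $M\in G$ we have
\begin{equation}\label{e:flow}
M\,A(p)\,g_{\log M'(x)}=A(Mp),
\end{equation}
because both sides lie on the geodesic $Mp$ and have lower left entry $\pm1$.

\begin{lem}\label{l:expand}
If $M$ is the branch of $r$ or of $v$ at $x$, then $M'(x)>1$.
\end{lem}

\begin{proof}
Translations have derivative $1$, and a rotation $K$ has derivative $(1+(Kx)^2)/(1+x^2)$. The rotation that $k$ or $a$ applies to $x$ increases $|x|$. Now use the chain rule.
\end{proof}

\begin{prop}\label{p:first}
For $f\in\{r,v\}$, the map $p\mapsto\Gamma A(p)$ is a bijection from $\Omega_f$ onto a cross-section $\Sigma_f$ of finite measure. It conjugates $\hat f$ to the first return map of $\Sigma_f$.
\end{prop}

\begin{proof}
Let $p=(x,w)\in\Omega_f$, and write $\hat f^{\,j}(p)=M_jp$ with $M_j\in\Gamma$ for $j\in\Z$. By \eqref{e:flow}, for $p'\in\Omega_f$ we have $\Gamma A(p)g_s=\Gamma A(p')$ exactly when $p'=Mp$ and $s=\log M'(x)$ for some $M\in\Gamma$. Since $\Omega_f$ is a reduction domain and the action is free, such an $M$ is one of the $M_j$. So the orbit of $\Gamma A(p)$ meets $\Sigma_f$ precisely at the times
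\[
s_j=\log M_j'(x),\qquad j\in\Z .
\]
These increase strictly with $j$ by Lemma~\ref{l:expand}, and $s_0=0$. Hence the map is injective, and the first return of $\Gamma A(p)$ is $\Gamma A(\hat f p)$.

By Propositions~\ref{p:rosen} and \ref{p:veech}, both $x$ and $y$ are bounded on $\Omega_f$. So the measure is finite and $A(\Omega_f)$ is relatively compact. As $M_j=A(\hat f^{\,j}p)\,g_{-s_j}A(p)^{-1}$ and $\Gamma$ is discrete, only finitely many $s_j$ lie in any bounded interval. Finally, every geodesic with endpoints outside our countable set is $\Gamma$-equivalent to one in $\Omega_f$. Thus $\Sigma_f$ is a cross-section.
\end{proof}

\section{The comparison}\label{s:comp}

\subsection{Proof of Theorem~\ref{t:main}}
The signature is given by Lemma~\ref{l:tiles}. By \eqref{e:half} we have $\cot(\theta/2)<3t$, and in \eqref{e:omegav} we have $\gamma\le3t$. Therefore
\[
C:=I\times\{|w|>3t\}\ \subset\ \Omega_r\cap\Omega_v .
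\]

(1) For $f\in\{r,v\}$, the projection $(x,w)\mapsto x$ intertwines $\hat f$ with $f$. It sends the finite invariant measure on $\Omega_f$ to an $f$-invariant measure on $I$, which is equivalent to Lebesgue measure because $C\subset\Omega_f$. Now apply Proposition~\ref{p:first}.

(2) The intersection $\Sigma_r\cap\Sigma_v$ contains the image of $C$, which has positive measure. It lies in $\Sigma_v$, which has finite measure.

(3) By Poincar\'e recurrence, almost every point of $C$ returns to $C$ infinitely often under $\hat v$. By Fubini's theorem, for almost every $x\in I$ there is such a point $p=(x,w)$. Let $\hat v^{\,j}(p)=Mp\in C$ be one of its returns, with $j>0$ and $M\in\Gamma$. Both $p$ and $Mp$ lie in the reduction domain $\Omega_r$, so $Mp=\hat r^{\,l}(p)$ for some $l\in\Z$. Since the action is free, $M$ is also the matrix by which $\hat r^{\,l}$ acts at $p$. Lemma~\ref{l:expand} applied to $v$ gives $M'(x)>1$, and applied to $r$ it then forces $l>0$. So $r^l$ and $v^j$ have the same branch at $x$.

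Different values of $j$ give different values of $M'(x)$. They therefore give different $l$, and also different approximants $M^{-1}\infty$, since the stabilizer of $\infty$ in $\Gamma$ consists of translations. \qed

\subsection{Complements}
The following remarks are not needed for the theorem.

\begin{rem}
If a step of $v$ has branch $P^mR^j$ with $|m|\ge2$, then it sends $w$ into $P^mI$, and so lands in $C$. Hence for {\em every} $x$ outside our countable set, each such step of the Veech expansion ends at a point of agreement with the Rosen expansion.
\end{rem}

\begin{rem}
We also recover the fact, from \cite{AS}, that $\hat f$ on $\Omega_f$ is the natural extension of $f$. Indeed, on the fiber over $x$ the map $\hat f^{\,j}$ multiplies differences of $y$-coordinates by $e^{-s_j}$, which tends to infinity as $j\to-\infty$. Since $y$ is bounded, a point is determined by the first coordinates along its two-sided orbit.
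\end{rem}

\begin{rem}
Let $q\ge6$ and $c=\cot(\theta/2)$. Then $\alpha>0$ and $\gamma=\mu-\cot3\theta<c$, and only the levels $l=0,1$ of the tower $\Omega_r$ meet $I\times J$. Hence
\[
\Omega_r\cap\Omega_v=\bigl(I\times\{|w|>c\}\bigr)\ \cup\ \pm\bigl((1/t,t)\times(-c,-t)\bigr).
\]
This is the region described in \cite[\S6]{AS}. Its measure is
\[
2\int_{-t}^{1/t}\frac{dx}{x+c}+2\int_{1/t}^{t}\frac{dx}{x+t}
=2\log\bigl(2\cos\theta\,(1+\cos\theta)\bigr).
\]
The value recorded there lacks the factor $2$ inside the logarithm. As $\Omega_v$ has measure $2\log(8\cos^2\theta)$ by \cite[Proposition~1]{AS}, the share of the intersection in $\Omega_v$ tends to $2/3$ as $q\to\infty$, rather than to the $1/3$ stated there.
\end{rem}

\end{document}
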